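\documentclass[a4paper,12pt]{article}
\usepackage[width=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Algebraic exponentiation and the representability of actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We settle the question whether local algebraic cartesian closedness (l.a.c.c.) forces actions to be representable. A l.a.c.c.\ semi-abelian category is always action accessible. When it is locally well-presentable, for instance a variety, it is action representative if and only if it has normalizers. This condition is automatic for categories of interest and for algebras over a linear operad, but not in general: from pro-$p$ groups we build a l.a.c.c.\ semi-abelian variety whose actions are not even weakly representable. We also show that $Gp$ is the only non-abelian l.a.c.c.\ variety of groups.
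\end{abstract}

\textbf{Introduction}\\

In \cite{Gr}, Gray began the study of the categories $\CC$ in which every change of base functor of the fibration of points:
$$h^*:Pt_Y\CC\rightarrow Pt_X\CC$$
has a right adjoint. They are called \emph{locally algebraically cartesian closed} (l.a.c.c.), and include groups and Lie algebras. Bourn and Gray proved that a protomodular category of this kind is strongly protomodular \cite[Theorem 4.3]{BG}. Cigoli, Gray and Van der Linden then derived this conclusion, and several others, from the intermediate property of \emph{algebraic coherence} \cite{CGV}; see also \cite{BCGV}. These consequences are shared by the category of rings, which is not l.a.c.c.

\smallskip

Groups and Lie algebras have a much rarer property, which rings lack. They are \emph{action representative} \cite{BJK0,BJK}: each functor $\Act(-,X)$ is representable. Bourn and Gray pointed out a formal duality between the two notions \cite[Section 4.1]{BG}. For varieties of algebras with one bilinear product over an infinite field, the first implies the second because of the classification by Garc\'ia-Mart\'inez and Van der Linden \cite{GV}. Whether the implication holds for semi-abelian categories, even with the \emph{weak} representability of \cite{Ja} as its conclusion, is stated as an open problem by Dioguardi Burgio, Mancini and Van der Linden \cite{DMV}. They also prove that $2$-nilpotent groups are not l.a.c.c., and raise the case of the other varieties of groups. We shall answer both questions. We work in the semi-abelian context, where they are posed, and which is narrower than that of \cite{BG}.

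\smallskip

In Section 1) we shall decompose the free actions of a semi-direct product, in both possible orders. In Section 2) we shall deduce that equivariance can be tested on generating subobjects, and that \emph{every l.a.c.c.\ semi-abelian category is action accessible}. Section 3) contains the main theorem: \emph{a locally well-presentable l.a.c.c.\ semi-abelian category is action representative if and only if it has normalizers}. In Section 4) we shall see that \emph{every l.a.c.c.\ category of interest, and every l.a.c.c.\ variety of algebras over a linear operad, is action representative}, whatever the ground ring, and that \emph{the only l.a.c.c.\ varieties of groups are $Gp$ and the abelian ones}. In Section 5) we shall show that the condition on normalizers cannot be removed: \emph{there is a l.a.c.c.\ semi-abelian variety which is not weakly action representative}.

\section{Semi-abelian context}

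\subsection{Actions and induction}

Let $\CC$ be a semi-abelian category; for the standard facts below see \cite{BB,BJ98,BJK0}. The kernel functor $Pt_H\CC\rightarrow\CC$ preserves reflexive coequalizers and is monadic. Its monad sends $Z$ to the kernel $H\flat Z$ of $(1,0):H+Z\rightarrow H$, and preserves regular epimorphisms. We call its algebras \emph{$H$-objects}, and write $M\rtimes H$ for the domain of the point associated with $M$. The set of actions of $H$ on $M$ is $\Act(H,M)$. Finite limits and images of $H$-objects are computed in $\CC$.

For a subobject $N$ of an $H$-object $M$, the image $\gen NH$ of $H\flat N\rightarrow M$ is the smallest $H$-subobject containing $N$. A subobject $H\leq G$ acts on $G$ by conjugation, and \emph{normalizes} $N\leq G$ when $\gen NH=N$. Since regular images of normal subobjects are normal, this means that $N$ is normal in $N\vee H$.

The kernel $H\diamond Z$ of $H+Z\rightarrow H\times Z$ is part of two split extensions:
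$$H\flat Z=(H\diamond Z)\rtimes Z,\qquad Z\flat H=(H\diamond Z)\rtimes H.$$
For an $H$-object $M$, the image $[H,M]$ of $H\diamond M$ under the action is normal in $M$. A map $M\rightarrow Q$ vanishes on $[H,M]$ exactly when it is equivariant for the trivial action on $Q$.

For $L\leq G$, restriction of actions has a left adjoint $\Ind_L^G$. The object $\Ind_L^GW$ is the kernel of $G+_L(W\rtimes L)\rightarrow G$, and is generated as a $G$-object by the image of $W$.

\smallskip

\emph{Until the end of Section 3), $\CC$ is semi-abelian and l.a.c.c.} The kernel functors are then left adjoints, so colimits of $H$-objects are computed in $\CC$ as well. In particular a join of two $H$-subobjects is an $H$-subobject, and:
\begin{equation}\label{join}
\gen{N\vee N'}H=\gen NH\vee\gen{N'}H.
\end{equation}
Moreover every subobject has a centralizer \cite[Proposition 1.2]{BG}.

\subsection{Free actions of a semi-direct product}

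Our first lemma is a left adjoint form of the Beck-Chevalley condition in \cite[Proposition 3.2]{BG}.

\begin{lemma}\label{free}
Let $G=K\rtimes L$ and let $W$ be an $L$-object. The $K$-morphism $K\flat W\rightarrow\Ind_L^GW$ extending the unit is an isomorphism.
\end{lemma}
\begin{proof}
The pushout $P=G+_L(W\rtimes L)$ is a coproduct in $Pt_L\CC$. Hence the kernel of $P\rightarrow L$ is $K+W$. It contains the kernel of $P\rightarrow G$, and this last map restricts on it to $(1,0):K+W\rightarrow K$.
\end{proof}

Given a $G$-object $M$, a map $z:Z\rightarrow M$ and $H\leq G$, denote by $H\cdot z:H\flat Z\rightarrow M$ the $H$-morphism extending $z$. Write $z\cong z'$ for an isomorphism in $\CC/M$; it implies $H\cdot z\cong H\cdot z'$. When $K\rtimes L\leq G$, the lemma with $W=L\flat Z$ gives:
\begin{equation}\label{sd}
K\cdot(L\cdot z)\cong(K\rtimes L)\cdot z.
\end{equation}
This isomorphism is natural in $Z$, so a map which is equivariant for $K$ and for $L$ is equivariant for $K\rtimes L$.

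For an $A$-object $X$, put $\widetilde X=\Ind_{\Delta_A}^{A\times A}X$, where $\Delta_A$ is the diagonal, and let $z:X\rightarrow\widetilde X$ be the unit. For $H\leq A$, put $H^l=H\times0$ and $H^r=0\times H$. The map $z$ extends to an $(H\times H)$-morphism $\Ind_{\Delta_H}^{H\times H}X\rightarrow\widetilde X$. Applying the lemma to both decompositions $H\times H=H^l\rtimes\Delta_H=H^r\rtimes\Delta_H$, we find:
\begin{equation}\label{lr}
H^l\cdot z\cong H^r\cdot z.
\end{equation}
For $H=A$ both maps are isomorphisms. Thus $\widetilde X$ is free on $X$ as an $A^l$-object and also as an $A^r$-object.

Formula (\ref{lr}) replaces inversion in a group, and allows us to reverse the order in (\ref{sd}). The next result is close to the description of the actions of a semi-direct product through a distributive law, due to Duvieusart \cite{Du}.

\begin{prop}\label{exch}
Let $A=Y\rtimes H$ and let $\eta:Z\rightarrow A\flat Z$ be the unit. Then:
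$$H\cdot(Y\cdot\eta):H\flat(Y\flat Z)\rightarrow A\flat Z$$
is an isomorphism.
\end{prop}
\begin{proof}
Give $Z$ the trivial $A$-action and consider $z:Z\rightarrow\widetilde Z$. We have $Y\times H=Y^l\rtimes H^r=H^r\rtimes Y^l$, so (\ref{sd}) and (\ref{lr}) yield:
\begin{align*}
A^l\cdot z&\cong Y^l\cdot(H^l\cdot z)\cong Y^l\cdot(H^r\cdot z)\cong(Y\times H)\cdot z\\
&\cong H^r\cdot(Y^l\cdot z)\cong H^r\cdot(Y^r\cdot z).
\end{align*}
The last map is therefore invertible. The isomorphism of $A$-objects $A^r\cdot z$ identifies it with $H\cdot(Y\cdot\eta)$.
\end{proof}

\begin{coro}\label{norm}
Let $Y$ be an $H$-subobject of an $H$-object $M$, and suppose that $Y$ normalizes $N\leq M$. Then $\gen NH$ is normalized by $Y\rtimes H$ in $M\rtimes H$, and in particular by $Y$.
\end{coro}
\begin{proof}
Taking images, the proposition gives $\gen N{Y\rtimes H}=\gen{\gen NY}H=\gen NH$.
\end{proof}

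The case $Y=M$ and $N=\gen NH$ is strong protomodularity: an $H$-subobject $N$ which is normal in $M$ is normal in $M\rtimes H$, so that $M\rightarrow M/N$ is a morphism of $H$-objects. In $Gp$, the second corollary is an instance of the Kurosh subgroup theorem.

\begin{coro}\label{kur}
Let $A=Y\rtimes H$. The canonical map $H+(Y\flat Z)\rightarrow A+Z$ is a monomorphism, and is the inverse image of $H$ along $(1,0):A+Z\rightarrow A$.
\end{coro}
\begin{proof}
It is a morphism of split epimorphisms above $H\rightarrowtail A$, which induces on kernels the isomorphism of Proposition \ref{exch}. By protomodularity the square is a pullback.
\end{proof}

\section{Equivariance and action accessibility}

\subsection{Testing equivariance on generators}

\begin{theo}\label{full}
Let $B=B_1\vee B_2$, and let $X$ and $V$ be $B$-objects. A map $f:X\rightarrow V$ which is equivariant for $B_1$ and for $B_2$ is equivariant for $B$.
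\end{theo}
\begin{proof}
Suppose first that the action on $X$ is trivial. Then $f$ is equivariant for $H\leq B$ exactly when $H$ lies in the centralizer of the image of $f$ in $V\rtimes B$. The assertion follows in this case.

In general, form $z:X\rightarrow\widetilde X$ with $A=B$, and let $B\times B$ act on $V$ through the first projection. The map $f$ extends to a unique $B^l$-morphism $\widetilde f:\widetilde X\rightarrow V$. We claim that, for $H\leq B$:
\begin{equation}\label{test}
f\hbox{ is $H$-equivariant}\iff\widetilde f\hbox{ vanishes on }[H^r,\widetilde X].
\end{equation}
The right hand side says that $\widetilde f$ is $H^r$-equivariant. If it holds, $\widetilde f$ is equivariant for $B^l\rtimes H^r=B\times H$, hence for $\Delta_H$, and $f=\widetilde fz$ is $H$-equivariant. For the converse, note that $B\times H=B^l\rtimes\Delta_H$. By Lemma \ref{free} the comparison $\Ind_{\Delta_H}^{B\times H}X\rightarrow\widetilde X$ is invertible, both sides being free $B^l$-objects on $X$. So an $H$-equivariant $f$ extends to a $(B\times H)$-morphism on $\widetilde X$, which must be $\widetilde f$.

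By (\ref{test}), it remains to prove that:
$$[B^r,\widetilde X]\leq N,\qquad\hbox{where }N=[B_1^r,\widetilde X]\vee[B_2^r,\widetilde X].$$
This concerns only the $B^r$-object $\widetilde X\cong B\flat X$, which does not depend on the action on $X$. We may therefore take that action to be trivial.

Now $\widetilde X$ and $B_i^r$ are $B^l$-subobjects of the $B^l$-object $\widetilde X\rtimes B_i^r$, and $[B_i^r,\widetilde X]$ is built from them by a coproduct, finite limits and an image. Hence it is a $B^l$-subobject, and so is $N$. As a join of normal subobjects, $N$ is normal in $\widetilde X$. By Corollary \ref{norm}, the quotient $\widetilde X\rightarrow\widetilde X/N$ is a morphism of $B^l$-objects, so it is $\widetilde g$ for some $g:X\rightarrow\widetilde X/N$. By (\ref{test}), $g$ is equivariant for $B_1$ and $B_2$. By the first case it is equivariant for $B$, and (\ref{test}) gives $[B^r,\widetilde X]\leq N$.
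\end{proof}

\subsection{Action accessibility}

Consider the split extensions with kernel $X$, and the morphisms between them which are the identity on $X$. Such an extension is \emph{faithful} when every extension has at most one morphism into it. The category is \emph{action accessible} \cite{BJ} when every split extension has a morphism into a faithful one. Gray derived this property from centralizers together with the normality of unions defined in the next section \cite{Gr3}. Here the second assumption is not needed; the use of centralizers follows \cite{CM}.

\begin{theo}\label{acc}
Every l.a.c.c.\ semi-abelian category is action accessible.
\end{theo}
\begin{proof}
Let $G=X\rtimes B$, and let $Z$ be the intersection of $B$ with the centralizer of $X$. It is the largest subobject of $B$ acting trivially. By Proposition \ref{exch}:
$$\gen ZG=\gen{\gen ZX}B=\gen ZB\leq B.$$
This normal subobject of $G$ meets $X$ trivially, so it commutes with $X$ and equals $Z$. Thus our extension maps to the split extension $G/Z\rightleftarrows B/Z$, with kernel $X$. A subobject of $B/Z$ acting trivially is zero, since its inverse image in $B$ acts trivially.

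It is now enough to prove that the extension is faithful when $Z=0$. A morphism into it is determined by its component on the base. So let $u,v:C\rightarrow B$ induce the same action on $X$. By Theorem \ref{full} applied to $1_X$, so do $(u,1),(v,1):C+B\rightarrow B$. The image under $(v,1)$ of the kernel of $(u,1)$ then acts trivially, and is zero. Hence $(v,1)=t(u,1)$ for some $t:B\rightarrow B$. This forces $t=1$ and $u=v$.
\end{proof}

\section{Representability of actions}

\subsection{Pairs of actions}

Fix objects $B_1$ and $B_2$, and put $B=B_1+B_2$. A \emph{bi-object} is an object with an action of $B_1$ and an action of $B_2$, no compatibility being required. We want to know when it comes from a $B$-object.

For a $B_1$-object $Y$, put $A=Y\rtimes B_1$ and:
$$E(Y)=\Ind_{B_1}^BY=Ker(A+B_2\rightarrow B),\qquad Y^+=B_2\diamond Y.$$
The map $(1,0):A+B_2\rightarrow A$ restricts to a retraction $\rho:E(Y)\rightarrow Y$ of the unit $\eta$. The object $Y^+$ is a $B_2$-subobject of $B_2\flat Y$. For a $B_2$-object we use the same notation, with the indices exchanged. In particular $E(Y^+)=\Ind_{B_2}^BY^+$.

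\begin{lemma}\label{ker}
The $B$-morphism $j:E(Y^+)\rightarrow E(Y)$ extending the composite $Y^+\rightarrowtail B_2\flat Y\rightarrow E(Y)$ is a kernel of $\rho$.
\end{lemma}
\begin{proof}
Since $Y^+\rtimes B_2=Y\flat B_2$, the map $j$ is induced on kernels by the morphism $B_1+(Y\flat B_2)\rightarrow A+B_2$ of points above $B$. By Corollary \ref{kur}, it is a monomorphism with image $E(Y)\wedge(1,0)^{-1}(B_1)=\rho^{-1}(Y\wedge B_1)=Ker\rho$.
\end{proof}

The \emph{tower} of a $B_1$-subobject $\Gamma_0$ of a bi-object is the increasing sequence:
$$\Gamma_0,\quad\Gamma_1=\gen{\Gamma_0}{B_2},\quad\Gamma_2=\gen{\Gamma_1}{B_1},\quad\Gamma_3=\gen{\Gamma_2}{B_2},\quad\ldots$$
The tower of a $B_2$-subobject is defined symmetrically. Towers play the role of the length of words in a free product. The next proposition says, in effect, that the two actions on $E(Y)$ satisfy no relation of finite length; passing from $Y$ to $Y^+$ will shorten a relation by one letter.

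\begin{prop}\label{tower}
Let $X$ be a bi-object, $Y$ a $B_1$-object and $f:Y\rightarrow X$ a $B_1$-morphism. Let $(\Gamma_n)$ be the tower of the subobject $(\eta,f):Y\rightarrowtail E(Y)\times X$. Then $\Gamma_n\wedge(0\times X)=0$ for all $n$. The same holds with the indices exchanged.
\end{prop}
\begin{proof}
We argue by induction on $n$, for all $(Y,f)$ and both orders of the indices at once. The case $n=0$ holds because $\eta$ is a monomorphism. Assume the result for $n$.

Put $M=E(Y)\times X$, and let $e:B_2\flat Y\rightarrow M$ be the $B_2$-morphism extending $(\eta,f)$. Its image is $\Gamma_1$. Its restriction to $Y^+$ has the form $(j\eta^+,f^+)$, where $\eta^+$ is the unit of $E(Y^+)$ and $f^+$ is a $B_2$-morphism. Let $(N_k)$ be the tower of the $B_2$-subobject $N_0=e(Y^+)$. By Lemma \ref{ker}, $j\times1_X$ is a monomorphism of bi-objects, and it carries the tower of $(\eta^+,f^+)$ onto $(N_k)$. So the inductive assumption gives:
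\begin{equation}\label{ih}
N_n\wedge(0\times X)=0.
\end{equation}

We next show, for every $k\geq0$, that:
\begin{equation}\label{claim}
\Gamma_{k+1}=N_k\vee\Gamma_0\quad\hbox{and}\quad N_k\hbox{ is normal in }\Gamma_{k+1}.
\end{equation}
For $k=0$, take the image under $e$ of $B_2\flat Y=Y^+\rtimes Y$. Let $k\geq1$ and suppose (\ref{claim}) true for $k-1$. Put $i=1$ when $k$ is odd and $i=2$ otherwise. Then $\Gamma_{k+1}=\gen{\Gamma_k}{B_i}$, $N_k=\gen{N_{k-1}}{B_i}$, and $\Gamma_{k-1}$ is a $B_i$-subobject. Since $\Gamma_0\leq\Gamma_{k-1}\leq\Gamma_k$, we have $\Gamma_k=N_{k-1}\vee\Gamma_{k-1}$, and (\ref{join}) gives:
$$\Gamma_{k+1}=N_k\vee\Gamma_{k-1}.$$
As $\Gamma_{k-1}$ normalizes $N_{k-1}$, it normalizes $N_k$ by Corollary \ref{norm}. So $N_k$ is normal in $\Gamma_{k+1}$. Finally $\Gamma_{k-1}\leq N_{k-1}\vee\Gamma_0\leq N_k\vee\Gamma_0$, which completes the proof of (\ref{claim}).

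The map $q=\rho\pi_1:M\rightarrow Y$ vanishes on $N_n$, because $\rho j=0$, and is invertible on $\Gamma_0$. So the composite:
$$\Gamma_0\rightarrow\Gamma_{n+1}/N_n\rightarrow Y$$
is an isomorphism. Its first factor is a regular epimorphism by (\ref{claim}), hence both factors are isomorphisms. Thus $\Gamma_{n+1}\wedge Ker\,q=N_n$. Since $0\times X\leq Ker\,q$, the result for $n+1$ follows from (\ref{ih}).
\end{proof}

\subsection{The locally well-presentable context}

A category is \emph{locally well-presentable} when it is locally presentable and its filtered colimits commute with finite limits. This covers all varieties, and the models of an algebraic theory in any Grothendieck topos. We shall use the theorem of Borceux, Janelidze and Kelly \cite{BJK} that, \emph{in a locally well-presentable semi-abelian category, $\Act(-,X)$ is representable if and only if it takes binary coproducts to products}.

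A category satisfies \emph{normality of unions} \cite{BJK} when a subobject which is normal in $G_1\leq G$ and in $G_2\leq G$ is normal in $G_1\vee G_2$. Equivalently, if two subobjects normalize $N$, so does their join. The \emph{normalizer} of $N\leq G$ is the largest subobject of $G$ in which $N$ is normal \cite{Gr2}.

\begin{theo}\label{main}
Let $\CC$ be a locally well-presentable l.a.c.c.\ semi-abelian category. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\CC$ has normalizers;
\item[(b)] $\CC$ satisfies normality of unions;
\item[(c)] $\Act(B_1+B_2,X)\rightarrow\Act(B_1,X)\times\Act(B_2,X)$ is always bijective;
\item[(d)] $\CC$ is action representative.
\end{enumerate}
\end{theo}
\begin{proof}
The equivalence of (c) and (d) is the theorem just quoted, and (a) clearly implies (b). Under (b), the subobjects $H\leq G$ in which $N$ is normal form a directed set. Their colimit is a subobject of $G$, in which $N$ is the kernel of the colimit of the maps $H\rightarrow H/N$. This gives (a).

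\smallskip

(b)$\Rightarrow$(c). The map is injective by Theorem \ref{full}. Put $B=B_1+B_2$. Applying (b) in the semi-direct product, we see that every sub-bi-object of a $B$-object is a $B$-subobject.

Let $X$ be a bi-object. In Proposition \ref{tower} take $Y=X$, with its $B_1$-action, and $f=1_X$. Let $\Gamma$ be the colimit of the tower. Since filtered colimits commute with finite limits, $\Gamma$ is a subobject of $E(X)\times X$ which meets $0\times X$ trivially. It is a $B_1$-subobject as the colimit of the even terms, and a $B_2$-subobject as the colimit of the odd terms.

The projection $\Gamma\rightarrow E(X)$ has zero kernel, so it is a monomorphism of bi-objects. Its image is then a $B$-subobject containing $\eta(X)$, hence the whole of $E(X)$. Therefore $\Gamma$ is the graph of a morphism of bi-objects:
$$r:E(X)\rightarrow X,\qquad r\eta=1_X.$$
The kernel of $r$ is a sub-bi-object, hence a $B$-subobject. By Corollary \ref{norm}, $X\cong E(X)/Ker\,r$ has a $B$-action for which $r$ is equivariant. Its restriction to $B_i$ is the given action, because $r$ is equivariant for both and $B_i\flat r$ is an epimorphism.

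\smallskip

(c)$\Rightarrow$(b). Let $N$ be normal in $B_1\leq G$ and in $B_2\leq G$. By (c) the two conjugation actions on $N$ extend to $B=B_1+B_2$. This object also acts on $G$ by conjugation, and $N\rightarrowtail G$ is $B$-equivariant by Theorem \ref{full}. So the regular epimorphism $B+N\rightarrow B_1\vee B_2$ maps the normal subobject $B\flat N$ onto $N$, which is therefore normal.
\end{proof}

Algebraic coherence would not suffice here: commutative rings are algebraically coherent \cite{CGV} and have normalizers, but are not action representative \cite{BJK}.

By \cite{Gr2}, the category of morphisms of a semi-abelian category is action representative exactly when (a) and (d) both hold. In the situation of the theorem, this is therefore a fifth equivalent condition.

\section{Varietal context}

\subsection{Categories of interest and operads}

\begin{coro}
Every l.a.c.c.\ category of interest in the sense of Orzech \cite{Or} is action representative.
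\end{coro}
\begin{proof}
We recall why normality of unions holds. Let $N$ be an ideal of $G_1\leq G$ and of $G_2\leq G$. Let $S$ be the set of those $g\in G$ such that $g+N-g=N$ and $g*N\subset N$ for every binary operation $*$ other than $+$; these operations are closed under opposites. By distributivity, $S$ is an additive subgroup. It is closed under each $*$ by Orzech's last two axioms: products are additively central, and $(g*h)*'n$ is a word in products obtained by multiplying $n$ successively by $g$ and $h$, in either order. The unary operations other than $-$ are additive and satisfy $\omega(x*y)=\omega(x)*y$, so $G_1\vee G_2$ is generated by $G_1\cup G_2$ under the group operations and the products alone. Hence $G_1\vee G_2\subset S$.
\end{proof}

Let $R$ be a commutative ring. Call \emph{graded} a variety of $R$-modules with multilinear operations of positive arity whose free algebras are graded by the number of occurrences of generators in a monomial. The algebras over any operad of $R$-modules without constants form such a variety. In this case exponentiation itself produces the normalizers.

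\begin{theo}\label{operad}
Every l.a.c.c.\ graded variety has normalizers and is action representative.
\end{theo}
\begin{proof}
We check condition (b). Let $N$ be normal in $G_1\leq G$ and in $G_2\leq G$. Choose free algebras $B_1,B_2,Z$ mapping onto $G_1,G_2,N$. Put $B=B_1+B_2$, and let $P=B+Z$, a free algebra. Let $S$ be the smallest sub-bi-object of $B\flat Z$ containing $Z$. It is the union of the tower of $B_1\flat Z$, so it is spanned by monomials and is graded. In $G$, the image of $S$ is $N$ and the image of $B\flat Z$ is $\gen N{G_1\vee G_2}$. It is thus enough to show that $S=B\flat Z$.

Put $Y_0=B_1\flat Z$ and $Y_{n+1}=Y_n^+$, so that $E(Y_0)=B\flat Z$. Lemma \ref{ker} identifies each $E(Y_n)$ with a $B$-subobject of $B\flat Z$, and gives the decomposition of modules:
$$E(Y_n)=Y_n\oplus E(Y_{n+1}).$$
For the relevant index $i$, the module $Y_{n+1}$ is spanned by iterated products of elements of $Y_n$ and of $B_i$, with at least one factor of each kind. By induction, $Y_n$ lies in $S$ and in the ideal $P_{>n}$ spanned by the monomials of degree greater than $n$. Then $E(Y_n)=\gen{Y_n}B$ lies in $P_{>n}$ too. So $B\flat Z\subset S+P_{>n}$ for every $n$. Since $S$ is graded, $B\flat Z=S$.
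\end{proof}

\subsection{Varieties of groups}

\begin{theo}\label{groups}
A variety of groups is l.a.c.c.\ if and only if it is $Gp$ or consists of abelian groups.
\end{theo}
\begin{proof}
These varieties are l.a.c.c.\ by \cite[Section 2.1]{BG}. Conversely let $\VV$ be l.a.c.c.\ and non-abelian. It has normalizers, so Theorem \ref{main} applies. Call an automorphism $\alpha$ of $X\in\VV$ \emph{admissible} when $X\rtimes\langle\alpha\rangle\in\VV$. By condition (c), finitely many admissible automorphisms generate a group $Q$ with $X\rtimes Q\in\VV$. Hence the admissible automorphisms form a normal subgroup of $\Aut(X)$. Admissibility passes to invariant subgroups, to quotients, and to products with an identity map. Conjugations on a normal subgroup $N$ of $G\in\VV$ are admissible, since $N\rtimes G$ embeds in $G\times G$.

\smallskip

\emph{Step 1: some abelian group in $\VV$ has a non-trivial admissible automorphism.} Take $G=\langle a,b\rangle\in\VV$ with $[a,b]\neq1$. After factoring out a normal subgroup maximal among those avoiding $[a,b]$, we may suppose that $M=[G,G]$ is the least non-trivial normal subgroup. If $M$ is central, use conjugation by $b$ on $\langle a,M\rangle$. If $M$ is abelian and not central, use a conjugation on $M$.

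In the remaining case $M=[M,M]$, and the centralizer of $M$ in $G$ is trivial. Let $C$ be the cofree $G$-object on $M$, with counit $\varepsilon:C\rightarrow M$. Let $G$ act on the group of functions $M^G$ by $(h\phi)(g)=\phi(gh)$, and let $W$ be the image of the $G$-morphism:
$$C\rightarrow M^G,\qquad c\mapsto(g\mapsto\varepsilon(gc)).$$
Then $W\rtimes G\in\VV$. Applying the universal property to $1_M$, with the trivial action and with conjugation, we see that $W$ contains the constants and the functions $g\mapsto gmg^{-1}$. By functoriality of $C$, it is stable under composition with the automorphisms of $M$.

We now use the commutator interpolation of Maurer and Rhodes \cite{MR}. For $g\in G$ and a finite set $S\subset G\setminus\{g\}$, put:
$$N(g,S)=\{w(g)\mid w\in W,\ w|_S=1\}.$$
This subgroup is characteristic in $M$, so it is $1$ or $M$. For $S=\{h\}$ it contains every $gmg^{-1}(hmh^{-1})^{-1}$, so it is $M$. Since $N(g,S\cup S')$ contains $[N(g,S),N(g,S')]$, it is $M$ for every $S$. Thus any function $G\rightarrow M$ agrees with an element of $W$ on any given finite set. Each coordinate of the value of a word in $M^G\rtimes G$ depends on finitely many coordinates of its arguments. So $M^G\rtimes G$ satisfies the laws of $W\rtimes G$, and belongs to $\VV$. For $1\neq m\in M$, the group $G$ acts non-trivially on the abelian subgroup $\langle m\rangle^G$, as required.

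\smallskip

\emph{Step 2.} Let $\alpha\neq1$ be admissible on an abelian group $A$. The commutator of $\alpha\times1$ with $(x,y)\mapsto(x+y,y)$ is the admissible automorphism:
$$(x,y)\mapsto(x+\alpha y-y,\;y)$$
of $A\times A$. Choose $u\in A$ with $v=\alpha u-u\neq0$, and a prime $p$ with $p\langle v\rangle\neq\langle v\rangle$. Restricting to $\langle v\rangle\times\langle u\rangle$ and reducing modulo $p$, we find that the elementary matrix $e_{12}$ is admissible on $\FF_p^2$, hence on $\FF_p^n$ for all $n\geq2$. So are its conjugates $e_{ij}$, and they generate $SL_n(\FF_p)$, which therefore lies in $\VV$. Every finite group embeds in one of these groups, and free groups are residually finite. Hence $\VV=Gp$.
\end{proof}

\section{A variety without representable actions}

A semi-abelian category is \emph{weakly action representative} \cite{Ja} when each functor $\Act(-,X)$ embeds in a representable one. We shall construct a l.a.c.c.\ variety where this fails.

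\subsection{The variety $\VV_p$}

Fix a prime $p$, and let $\PP$ be the category of second countable pro-$p$ groups; see \cite{RZ} for the facts used here. It has finite limits and finite colimits, the coproduct being the free pro-$p$ product $\amalg$. Let $F$ be the free pro-$p$ group on a sequence converging to $1$. It is projective with respect to surjections, and every object of $\PP$ is a quotient of it. Write $F_n$ for the coproduct of $n$ copies of $F$.

Let $\VV_p$ be the one-sorted finitary variety whose Lawvere theory has as $n$-ary operations the maps $F\rightarrow F_n$, with substitution given by composition in $\PP$. We have a functor:
$$J=\Hom(F,-):\PP\rightarrow\VV_p.$$
The algebra $J(G)$ consists of the sequences of $G$ converging to $1$, and $J(F_n)$ is free on $n$ generators. (Null sequences play a similar role in the light solid abelian groups of Clausen and Scholze.) Since $J(F_0)$ is a singleton, $\VV_p$ is pointed. Termwise multiplication of sequences is natural in $G$, so by the Yoneda lemma it gives a group operation in the theory. Hence $\VV_p$ is semi-abelian.

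\begin{lemma}\label{J}
The functor $J$ is fully faithful and preserves finite limits and finite colimits. Every finitely presented algebra is isomorphic to some $J(G)$.
\end{lemma}
\begin{proof}
It preserves finite limits and surjections. The image in $G_0\times G_0$ of a reflexive pair $G_1\rightrightarrows G_0$ is a closed subgroup containing the diagonal, so it is the kernel pair of the coequalizer. Hence $J$ preserves reflexive coequalizers.

Every $G$ is a reflexive coequalizer of a pair $F_2\rightrightarrows F_1$: cover $G$ by $F$, cover the kernel pair by $F$, and add a copy of $F$ for the diagonal. By construction $J$ is bijective on the maps with domain $F_n$, and preserves finite coproducts of the $F_n$. These presentations then show that it is fully faithful and preserves all finite coproducts, hence all finite colimits. Finally, a finitely presented algebra is a coequalizer of two maps $J(F_m)\rightrightarrows J(F_n)$.
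\end{proof}

\begin{lemma}\label{prop}
Each kernel functor $Pt_B\PP\rightarrow\PP$ preserves binary coproducts.
\end{lemma}
\begin{proof}
Points above $B$ correspond to objects of $\PP$ with a continuous action of $B$, and their morphisms to continuous equivariant homomorphisms. Given two such objects $X$ and $Y$, the group $B$ acts on $X\amalg Y$ by functoriality. We only have to show that this action is continuous.

Let $U$ be an open normal subgroup of $X\amalg Y$. Choose $B$-invariant open normal subgroups $X_0\leq X$ and $Y_0\leq Y$ contained in $U$. Some open normal subgroup $B_0\leq B$ acts trivially on $X/X_0$ and $Y/Y_0$, hence on:
$$(X/X_0)\amalg(Y/Y_0)=(X\amalg Y)/K,$$
where $K\leq U$ is the closed normal subgroup generated by $X_0$ and $Y_0$. So $U$ has finitely many translates under $B$. Their intersection $U'$ is open, normal and $B$-invariant, and it contains $K$. Thus $B$ acts on $(X\amalg Y)/U'$ through $B/B_0$. The action on $X\amalg Y$ is the inverse limit of these continuous actions.
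\end{proof}

\subsection{Failure of weak representability}

The obstruction below is a collapsing amalgam of acting groups, a method used by Gray for varieties of solvable groups \cite{Gr4}.

\begin{theo}\label{counter}
The semi-abelian variety $\VV_p$ is l.a.c.c.\ and is not weakly action representative.
\end{theo}
\begin{proof}
By the two lemmas, the comparison map:
$$B\flat X+B\flat Y\rightarrow B\flat(X+Y)$$
is invertible when $B$, $X$ and $Y$ are finitely presented. Both sides preserve filtered colimits in $(B,X,Y)$, so it is always invertible. This is Gray's criterion for being l.a.c.c.\ \cite{Gr}, and we recall the argument. The kernel functor on $Pt_B\VV_p$ preserves filtered colimits and reflexive coequalizers. It preserves binary coproducts of free points, and every point is a reflexive coequalizer of free ones. So it preserves all colimits. Kernel functors being conservative, every $h^*$ preserves colimits too. Since the fibres are locally presentable, $h^*$ has a right adjoint.

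Now put $X=J(\FF_p^3)$, and suppose that $\tau:\Act(-,X)\rightarrow\Hom(-,T)$ is a natural injection. For $\{i,j,k\}=\{1,2,3\}$, consider the $p$-subgroups:
$$C_{ij}=\langle e_{ij}\rangle,\qquad U_{ijk}=\langle e_{ij},e_{jk}\rangle$$
of $GL_3(\FF_p)$. The inclusions of $C_{ij}$, $C_{jk}$ and $C_{ik}$ in $U_{ijk}$ form a finite diagram in $\PP$. Its colimit $L$ is topologically generated by the images of the six elementary matrices, which satisfy the Steinberg relations $e_{ik}=[e_{ij},e_{jk}]$. Every finite continuous quotient of $L$ is thus a perfect $p$-group, and $L=1$.

Each group $Q$ of the diagram gives a split extension $J(\FF_p^3\rtimes Q)\rightleftarrows J(Q)$ with kernel $X$, and these are compatible with restriction. Under $\tau$ they become a cocone with vertex $T$. By Lemma \ref{J} it factors through $J(L)=0$, so $\tau$ sends the action of $J(C_{12})$ to the zero map. By naturality it does the same to the trivial action, which is restricted from the zero object. The two actions are therefore equal. Since $J$ is fully faithful, $e_{12}$ acts trivially on $\FF_p^3$, a contradiction.
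\end{proof}

By Theorem \ref{main}, $\VV_p$ does not have all normalizers, although it is action accessible by Theorem \ref{acc}. So, in the chain of implications of \cite{Ja}:
\begin{center}
action representative $\Rightarrow$ weakly action representative $\Rightarrow$ action accessible,
\end{center}
local algebraic cartesian closedness of a semi-abelian variety guarantees the last property and neither of the others. It yields the first exactly when normalizers exist.

\end{document}
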